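\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HM}{\mathsf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\qed}{\hfill$\Box$}

\title{\bf A Short Proof of Sharp Oracle Inequalities\\ in Low Rank Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Koltchinskii's sharp oracle inequality
for empirical risk minimization with a nuclear norm penalty and a loss of
quadratic type. One elementary comparison, checked for a single observation and
extended by induction, takes the place of Talagrand's concentration inequality,
symmetrization, contraction and peeling. The resulting bound has explicit
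constants and no iterated logarithm.
\end{abstract}

\section{Main Result}

We work in the setting of Koltchinskii (2012). The space $\mathbb H_m$ of
$m\times m$ Hermitian matrices carries the inner product
$\langle A,B\rangle={\rm tr}(AB)$. Its nuclear, Hilbert--Schmidt and operator
norms are written $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. We observe $n$
independent copies $(X_j,Y_j)$ of a random pair $(X,Y)\in\mathbb H_m\times T$,
where $T\subset\mathbb R$ is a Borel set. The law of the pair is $P$, the law of
$X$ is $\Pi$, and $P_n$ is the empirical measure of the sample.

Fix a measurable loss $\ell:T\times\mathbb R\to\mathbb R_+$, convex in its second
argument. A prediction rule $f:\mathbb H_m\to\mathbb R$ has loss
$(\ell\bullet f)(x,y):=\ell(y;f(x))$ and excess risk
$$
\cE(f):=P(\ell\bullet f)-\inf_g P(\ell\bullet g),
$$
the infimum being over all measurable rules. Each matrix $S$ gives a linear rule
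$f_S:=\langle S,\cdot\rangle$. For a closed convex set $\D\subset\mathbb H_m$
containing $0$ and for $\eps\ge0$, the estimator is any measurable choice of
\begin{equation}\label{erm}
\hat S\in{\rm argmin}_{S\in\D}\bigl[P_n(\ell\bullet f_S)+\eps\|S\|_1\bigr].
\end{equation}
The question is how $\cE(f_{\hat S})$ compares with the excess risk of an oracle
$S\in\D$ of small rank.

There are two standing assumptions. First, there is $a>0$ such that
$|f_S(X)|\le a$ a.s.\ for each $S\in\D$. Second, the loss is of \emph{quadratic
type}: each $\ell(y;\cdot)$ is twice continuously differentiable on $[-a,a]$,
$Q:=\sup_y\ell(y;0)$ is finite, and
$$
L(a):=\sup_{y\in T,\,|v|\le a}\bigl[|\ell'(y;0)|+a\ell''(y;v)\bigr]<\infty,
\qquad
\tau(a):=\inf_{y\in T,\,|v|\le a}\ell''(y;v)>0.
$$

Given $S\in\D$, let $V$ be its range, and let $P_V$, $P_{V^\perp}$ be the
orthogonal projections onto $V$ and $V^\perp$. Put
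$$
\cP_V^\perp A:=P_{V^\perp}AP_{V^\perp},\qquad \cP_VA:=A-\cP_V^\perp A.
$$
Let $\beta(S)$ be the least $\beta\ge0$ such that
$\|\cP_VA\|_2\le\beta\|f_A\|_{L_2(\Pi)}$ for every $A$ in the linear span of $\D$
that satisfies
\begin{equation}\label{cone}
\|\cP_V^\perp A\|_1\le5\|\cP_VA\|_1 .
\end{equation}
The complexity term of the oracle is
$$
\rho(S):=\frac{3}{\tau(a)}\beta^2(S)\,\rank(S)\,\eps^2\ \wedge\ 2\eps\|S\|_1,
$$
read as $2\eps\|S\|_1$ if no such $\beta$ exists. Finally, with i.i.d.\
Rademacher signs $\sigma_j$ independent of the sample, set
$$
\Delta:=\E\Bigl\|\frac1{\sqrt n}\sum_{j=1}^n\sigma_jX_j\Bigr\|.
$$

\begin{theorem}\label{main}
Let $C=10800$ and $D=360$, and suppose that
\begin{equation}\label{threshold}
\eps\ge\frac{DL(a)\Delta}{\sqrt n}.
\end{equation}
Then, for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{bound}
\cE(f_{\hat S})\le\inf_{S\in\D}\bigl[\cE(f_S)+\rho(S)\bigr]
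+C\,\frac{L^2(a)}{\tau(a)}\,\frac{t+\log2}{n}.
\end{equation}
\end{theorem}

Theorem 1 of Koltchinskii (2012) is the same statement, with unspecified
numerical constants $B,C,D$ and with the last term of (\ref{bound}) replaced,
inside the infimum, by
$$
\frac Cn\Bigl(\frac{L^2(a)}{\tau(a)}\vee L(a)a\Bigr)
\Bigl[t+3\log\Bigl(B\log_2\bigl(\|S\|_1\vee n\vee\eps\vee Q\vee a^{-1}
\vee L(a)^{-1}\vee2\bigr)\Bigr)\Bigr].
$$
For $B=2$ the square bracket is at least $t+3\log2$. Hence (\ref{bound}) implies
that theorem in full. We have not tried to make $C$ and $D$ small.

Oracle inequalities with leading constant one for the nuclear norm penalty go
back to Koltchinskii, Lounici and Tsybakov (2011). The proof in Koltchinskii
(2012) introduces three families of suprema, localized by four radii. It bounds
each by Talagrand's inequality, symmetrization and contraction, makes the bounds
uniform over dyadic grids of radii (peeling), and ends with a case analysis.
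Van de Geer (2016, Chapter 7) and Elsener and van de Geer (2016, 2018) isolated
a short deterministic argument for inequalities of this kind. It takes a uniform
bound on the empirical process as a hypothesis, which is then verified in each
model. Alquier, Cottet and Lecu\'e (2017) treat Lipschitz losses under a Bernstein
condition, again by peeling, with the risk minimizer over the class as the oracle.

The simplification here lies in the probabilistic step. Lemma \ref{comparison}
bounds an exponential moment of the empirical supremum by the reciprocal of a
\emph{negative} exponential moment of a Rademacher supremum. To control the
latter, it is enough that the Rademacher supremum be nonpositive with probability
one half, and Markov's inequality gives this. Its size on the remaining event
does not matter, so nothing has to be localized. No result of empirical process
theory is used.

Several ingredients are borrowed. The deterministic step is standard: it combines
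strong convexity at the minimizer (see Bellec, Lecu\'e and Tsybakov (2018) for least
squares), additivity of the nuclear norm on orthogonal blocks (Recht, Fazel and
Parrilo (2010)), and the cone argument of the papers above. Laplace transforms of
processes with a negative quadratic term were used, together with symmetrization
and contraction, by Lecu\'e and Rigollet (2014) and by Kanade, Rebeschini and
Va\v{s}kevi\v{c}ius (2022); see also Liang, Rakhlin and Sridharan (2015). Bellec
and Tsybakov (2016) passed from an event of probability one half to all confidence
levels in Gaussian regression. The form of Lemma \ref{comparison}, a product of two
exponential moments bounded one coordinate at a time, is modelled on the property
$(\tau)$ of Maurey (1991); Samson (2007) applied such inequalities to empirical
processes. The induction uses Minkowski's inequality as in the usual tensorization
of hypercontractive inequalities. What appears to be new is the lemma itself. Its
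two factors involve different processes, so that one induction does the work of
concentration, symmetrization and contraction together.

\section{Proof}

Write $L=L(a)$ and $\tau=\tau(a)$. The definitions give $\tau a\le L$ and
$|\ell'(y;v)|\le L$ for $|v|\le a$. Since $\D$ is separable, we may discard one null
set and assume that $|f_A(X)|\le a$ for all $A\in\D$ simultaneously.

Fix an oracle $S\in\D$. For $A\in\D$ put $g_A:=\ell\bullet f_A-\ell\bullet f_S$ and
$d_A:=f_A-f_S$, and define
\begin{equation}\label{Z}
Z:=\sup_{A\in\D}\Bigl[P\Bigl(g_A+\frac\tau4d_A^2\Bigr)
-P_n\Bigl(g_A+\frac\tau2d_A^2\Bigr)-\frac\eps5\|A-S\|_1\Bigr],
\qquad \lambda:=\frac{\tau}{CL^2}.
\end{equation}
We will prove that
\begin{equation}\label{det}
\cE(f_{\hat S})\le\cE(f_S)+\rho(S)+Z
\end{equation}
and that
\begin{equation}\label{mgf}
\E e^{\lambda nZ}\le2.
\end{equation}
Together they give
$\E\exp\{\lambda n\cE(f_{\hat S})\}\le2\exp\{\lambda n[\cE(f_S)+\rho(S)]\}$.
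The left side does not depend on $S$. Taking the infimum over $S$ and applying
Markov's inequality then yields (\ref{bound}).

We begin with (\ref{det}). For $s\in[0,1]$, let $\varphi(s)$ be the objective in
(\ref{erm}) at the point $(1-s)\hat S+sS\in\D$. Since $\ell''\ge\tau$, the function
$\varphi(s)-\frac\tau2s^2P_nd_{\hat S}^2$ is convex. Therefore
$$
\varphi(0)\le\varphi(s)\le(1-s)\varphi(0)+s\varphi(1)
-\frac\tau2s(1-s)P_nd_{\hat S}^2 .
$$
Subtract $\varphi(0)$, divide by $s$ and let $s\downarrow0$ to obtain
$P_n(g_{\hat S}+\frac\tau2d_{\hat S}^2)\le\eps(\|S\|_1-\|\hat S\|_1)$.
With $G:=\hat S-S$, the choice $A=\hat S$ in (\ref{Z}) now gives
\begin{equation}\label{basic}
\cE(f_{\hat S})-\cE(f_S)\le Z+\eps R-\frac\tau4\|f_G\|_{L_2(\Pi)}^2,
\qquad R:=\|S\|_1-\|\hat S\|_1+\frac15\|G\|_1 .
\end{equation}
If $R\le0$, then (\ref{det}) follows, so let $R>0$. The triangle inequality shows
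that $R\le2\|S\|_1$. Next, $S$ and $\cP_V^\perp G$ act on orthogonal subspaces, so
$\|\hat S\|_1\ge\|S\|_1+\|\cP_V^\perp G\|_1-\|\cP_VG\|_1$, and hence
$$
0<R\le\frac65\|\cP_VG\|_1-\frac45\|\cP_V^\perp G\|_1 .
$$
In particular, $G$ satisfies (\ref{cone}). The matrix
$\cP_VG=P_VG+P_{V^\perp}GP_V$ has rank at most $2\,\rank(S)$. Thus, when $\beta(S)$
is finite, $R\le\frac65\sqrt{2\,\rank(S)}\,\beta(S)\|f_G\|_{L_2(\Pi)}$, and the
inequality $bx-\frac\tau4x^2\le b^2/\tau$ gives
$$
\eps R-\frac\tau4\|f_G\|_{L_2(\Pi)}^2\le\frac{72}{25\tau}\beta^2(S)\,\rank(S)\,\eps^2 .
$$
As $72/25<3$, the two bounds on $R$ turn (\ref{basic}) into (\ref{det}).

The proof of (\ref{mgf}) rests on the following comparison.

\begin{lemma}\label{comparison}
Let $I$ be a finite set, and let $\xi=(\xi_i)_{i\in I}$ and $u=(u_i)_{i\in I}$ be
random vectors with coordinates in $[-\frac18,\frac18]$. Suppose that, for all
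$i,k\in I$,
\begin{align}
12\,|\xi_i-\xi_k|&\le|u_i-u_k|+\E|u_i-u_k|\quad\text{a.s.},\label{lip}\\
\E\bigl(\xi_k+2\xi_k^2+2u_k^2\bigr)&\le0.\label{drift}
\end{align}
Let $(\xi^{(j)},u^{(j)})$, $1\le j\le n$, be independent copies of $(\xi,u)$, and let
$\sigma_j$ be i.i.d.\ Rademacher signs independent of them. Then, for every
$c\in\mathbb R^I$,
\begin{equation}\label{product}
\E\exp\Bigl\{\max_{i\in I}\Bigl(c_i+\sum_{j=1}^n\xi_i^{(j)}\Bigr)\Bigr\}\cdot
\E\exp\Bigl\{-\max_{i\in I}\Bigl(c_i+\sum_{j=1}^n\sigma_ju_i^{(j)}\Bigr)\Bigr\}\le1.
\end{equation}
\end{lemma}

{\bf Proof.} First let $n=1$, and drop the index $j$. Adding a constant to all the
$c_i$ does not change the product, so assume that $\max_ic_i=c_k=0$. The two maxima
in (\ref{product}) are then $\xi_k+M$ and $\sigma u_k+N$, where
$$
M:=\max_i\,(c_i+\xi_i-\xi_k),\qquad N:=\max_i\,\bigl(c_i+\sigma(u_i-u_k)\bigr).
$$
Both $M$ and $N$ lie in $[0,\frac14]$. Let $\bar N$ be the average of $N$ over the two
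values of $\sigma$. For each $i$, one of these values gives $N\ge c_i+|u_i-u_k|$ and
the other gives $N\ge0$. Hence $|u_i-u_k|\le2\bar N-c_i$, and (\ref{lip}) yields
$$
c_i+\xi_i-\xi_k\le c_i+\frac16\bigl(\bar N+\E N-c_i\bigr)\le\frac16\bigl(\bar N+\E N\bigr).
$$
Maximizing over $i$ and taking expectations, we find that $3\,\E M\le\E N$.

For $|x|,|y|\le\frac14$ we have
$e^{x+y}\le1+(x+y)+(x+y)^2\le1+x+2x^2+y+\frac12|y|$. Together with $1+z\le e^z$,
this gives
$$
\log\E e^{\xi_k+M}\le\E(\xi_k+2\xi_k^2)+\frac32\E M,
\qquad
\log\E e^{-\sigma u_k-N}\le2\,\E u_k^2-\frac12\E N.
$$
By (\ref{drift}) and $3\,\E M\le\E N$, the right sides have a nonpositive sum. This
settles $n=1$.

For the induction, write $\HM W:=(\E W^{-1})^{-1}$ for the harmonic mean. A subscript
on $\E$ or $\HM$ names the variable being averaged. If $W$ is a function of two
independent variables $U,U'$, bounded away from $0$ and $\infty$, then
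\begin{equation}\label{swap}
\E_U\HM_{U'}W\le\HM_{U'}\E_UW.
\end{equation}
Indeed, put $\bar W:=\E_UW$ and $h:=\HM_{U'}\bar W$. By the Cauchy--Schwarz inequality,
$h^{-2}\le\E_{U'}(W^{-1})\,\E_{U'}(W\bar W^{-2})$, that is,
$\HM_{U'}W\le h^2\,\E_{U'}(W\bar W^{-2})$. Applying $\E_U$ turns the right side
into $h$.

Now set $\Phi(v):=\exp\max_i(c_i+v_i)$, so that (\ref{product}) reads
$\E\Phi(\sum_j\xi^{(j)})\le\HM\Phi(\sum_j\sigma_ju^{(j)})$. Let $U_1,U_2,U_1',U_2'$ be
independent, with the laws of $\sum_{j<n}\xi^{(j)}$, $\xi^{(n)}$,
$\sum_{j<n}\sigma_ju^{(j)}$ and $\sigma_nu^{(n)}$, respectively. Then
\begin{align*}
\E\Phi(U_1+U_2)&\le\E_{U_1}\HM_{U_2'}\Phi(U_1+U_2')
\le\HM_{U_2'}\E_{U_1}\Phi(U_1+U_2')\\
&\le\HM_{U_2'}\HM_{U_1'}\Phi(U_1'+U_2')=\HM\Phi(U_1'+U_2').
\end{align*}
The first inequality is the case $n=1$ with $c+U_1$ in place of $c$. The second is
(\ref{swap}). The third is the induction hypothesis with $c+U_2'$ in place of $c$.
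\qed

\medskip

To deduce (\ref{mgf}), take a finite set $I\subset\D$ and put
\begin{gather*}
\xi_A:=\lambda\Bigl[P\Bigl(g_A+\frac\tau4d_A^2\Bigr)
-\Bigl(g_A+\frac\tau2d_A^2\Bigr)(X,Y)\Bigr],\\
u_A:=36\lambda L\,d_A(X)=\frac{\tau}{300L}\,d_A(X),\qquad
c_A:=-\frac{\lambda n\eps}{5}\|A-S\|_1 .
\end{gather*}
Then $c_A+\sum_j\xi_A^{(j)}$ is $\lambda n$ times the bracket in (\ref{Z}).

We check the hypotheses of the lemma. For $0\le\theta\le\tau/2$ and $|w|\le a$, the
function $v\mapsto\ell(y;v)+\theta(v-w)^2$ is Lipschitz on $[-a,a]$ with constant
$L+2\tau a\le3L$. Hence, for all $A,A'\in\D$,
$$
|\xi_A-\xi_{A'}|\le3\lambda L\bigl(|d_A(X)-d_{A'}(X)|+\E|d_A(X)-d_{A'}(X)|\bigr),
$$
which is (\ref{lip}). Since $\xi_S=u_S=0$, the case $A'=S$ reads
$12|\xi_A|\le|u_A|+\E|u_A|$. As $|u_A|\le2\tau a/(300L)\le1/150$, all coordinates lie
in $[-\frac18,\frac18]$. The same inequality gives $\E\xi_A^2\le\frac1{36}\E u_A^2$, while
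$$
\E\xi_A=-\frac{\lambda\tau}{4}Pd_A^2=-\frac{25}{12}\,\E u_A^2 .
$$
Thus (\ref{drift}) holds, because $\frac{25}{12}>2+\frac1{18}$.

By Markov's inequality, $\|\sum_j\sigma_jX_j\|\le2\sqrt n\,\Delta$ with probability at
least $\frac12$. On this event, the duality of the operator and nuclear norms and
condition (\ref{threshold}) give, for all $A$,
$$
\sum_{j=1}^n\sigma_ju_A^{(j)}=36\lambda L\Bigl\langle\sum_{j=1}^n\sigma_jX_j,A-S\Bigr\rangle
\le72\lambda L\sqrt n\,\Delta\|A-S\|_1\le-c_A .
$$
So the second factor in (\ref{product}) is at least $\frac12$, and the first is at
most $2$. The bracket in (\ref{Z}) is continuous in $A$, by bounded convergence.
Letting $I$ increase to a countable dense subset of $\D$, we obtain (\ref{mgf}) by
monotone convergence. This proves Theorem \ref{main}.
\qed

\section*{References}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

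Alquier, P., Cottet, V. and Lecu\'e, G. (2017). Estimation bounds and sharp oracle
inequalities of regularized procedures with Lipschitz loss functions. arXiv:1702.01402.

Bellec, P.\,C., Lecu\'e, G. and Tsybakov, A.\,B. (2018). Slope meets Lasso: improved
oracle bounds and optimality. \emph{Ann. Statist.} 46; arXiv:1605.08651.

Bellec, P.\,C. and Tsybakov, A.\,B. (2016). Bounds on the prediction error of penalized
least squares estimators with convex penalty. arXiv:1609.06675.

Elsener, A. and van de Geer, S. (2016). Robust low-rank matrix estimation.
arXiv:1603.09071.

Elsener, A. and van de Geer, S. (2018). Sharp oracle inequalities for stationary points
of nonconvex penalized M-estimators. arXiv:1802.09733.

van de Geer, S. (2016). \emph{Estimation and Testing under Sparsity}. Lecture Notes in
Mathematics 2159, Springer.

Kanade, V., Rebeschini, P. and Va\v{s}kevi\v{c}ius, T. (2022). Exponential tail local
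Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.

Koltchinskii, V. (2012). Sharp oracle inequalities in low rank estimation.
arXiv:1210.1144.

Koltchinskii, V., Lounici, K. and Tsybakov, A.\,B. (2011). Nuclear-norm penalization and
optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39, 2302--2329.

Lecu\'e, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation.
\emph{Ann. Statist.} 42, 211--224.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization
through offset Rademacher complexity. \emph{Proc. 28th Conference on Learning Theory}.

Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 188--197.

Recht, B., Fazel, M. and Parrilo, P.\,A. (2010). Guaranteed minimum-rank solutions of
linear matrix equations via nuclear norm minimization. \emph{SIAM Review} 52, 471--501.

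Samson, P.-M. (2007). Infimum-convolution description of concentration properties of
product probability measures, with applications. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 43, 321--338.

\endgroup
\end{document}
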